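\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=30mm,right=30mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hy}{\hat{y}}
\newcommand{\hY}{\hat{Y}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\title{Linear recurrences from mutation loops of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the dynamical system obtained by repeating a mutation loop in a skew-symmetrizable cluster algebra. We prove that its cluster variables with principal coefficients satisfy linear recurrences with constant coefficients if and only if their degrees grow at most linearly. The proof shows that such a loop eventually moves $g$-vectors along arithmetic progressions, as a Dehn twist does, and then expands the cluster variables at the limit of their $g$-vector cones. As an application, we prove two conjectures of Galashin and Pylyavskyy: every $T$-system of affine $\boxtimes$ finite type is Zamolodchikov integrable, and every $T$-system of affine $\boxtimes$ affine type has zero algebraic entropy.
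\end{abstract}

\keywords{cluster algebra, mutation loop, $g$-vector, Dehn twist, linear recurrence, $T$-system, algebraic entropy}
\maketitle

\section{Introduction}

Fomin and Zelevinsky \cite{FZ02} defined cluster algebras by an iterative procedure, called mutation, which produces Laurent polynomials called cluster variables. When a sequence of mutations brings the exchange matrix back to itself, its repetition is a discrete dynamical system. Friezes, $Q$-systems, $T$-systems and the actions of mapping classes on lambda lengths arise in this way.

Let $B$ be a skew-symmetrizable $r\times r$ integer matrix. A {\it mutation loop} is a finite sequence $\varphi$ of mutations which takes $B$ to $B$. We start from the seed with cluster $x=(x_1,\ldots,x_r)$, principal coefficients $y=(y_1,\ldots,y_r)$ and matrix $B$, and write $x_1(n),\ldots,x_r(n)$ for the cluster reached after $n$ repetitions of $\varphi$ (see Subsection \ref{sub:cluster}). The {\it degree} of a Laurent polynomial is the largest absolute value of an exponent in it. We say that $\varphi$ has {\it linear growth} if
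\[
 \deg x_j(n)=O(n)\quad (n\to+\infty)\quad\text{for all }j.
\]
The model examples are Dehn twists. Their effect on $g$-vectors was found by Yurikusa, who used it to prove that the $g$-vector cones of a marked surface are dense in the whole space or in a half space.

\begin{theorem}\cite[Theorem 2.10]{Y}\label{Dehn}
Let $\varphi$ be the Dehn twist along a closed curve $c$ on a triangulated marked surface, and let $\alpha$ be an arc. For large $n$, the $g$-vectors of the arcs $\varphi^n(\alpha)$ form an arithmetic progression whose difference is a multiple of the shear coordinate vector of $c$.
\end{theorem}

We apply the idea behind Theorem \ref{Dehn} to a problem in discrete integrable systems. It has long been expected there that linear growth of degrees signals linearizability (see e.g.\ \cite{RGLO}). For mutation loops, linear recurrences have been established in particular families, for example in \cite{ARS,FH,FM,KS}. Our first result covers all mutation loops.

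\begin{theorem}\label{main}
For a mutation loop $\varphi$ of a skew-symmetrizable matrix, the following are equivalent.
\begin{itemize}
 \item[(1)] $\varphi$ has linear growth.
 \item[(2)] For each $j$, there are $m\ge1$ and $J_1,\ldots,J_m\in\bZ[x^{\pm1},y]$ such that
 \[
  x_j(n+m)+J_1x_j(n+m-1)+\cdots+J_mx_j(n)=0\quad\text{for all }n\ge0.
 \]
\end{itemize}
\end{theorem}

The Laurent property alone does not give this equivalence. For instance, the iterates of $(u,v)\mapsto(2u,uv)$ have second coordinate $2^{n(n-1)/2}u^nv$, which satisfies no linear recurrence with constant coefficients.

Let $\cA$ be the coefficient-free cluster algebra of $B$. We also write $\varphi$ for its automorphism $x_j\mapsto x_j(1)|_{y=1}$. The coefficients of the recurrences then become conserved quantities.

\begin{corollary}\label{CH}
If $\varphi$ has linear growth, then every $f\in\cA$ satisfies a relation
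\[
 \varphi^m(f)+J_1\varphi^{m-1}(f)+\cdots+J_mf=0,
\]
where the $J_i$ are $\varphi$-invariant elements of the upper cluster algebra. If $\det B\neq0$, then the converse holds, and linear growth is equivalent to $\deg\varphi^n(x_j)=O(n)$ for all $j$.
\end{corollary}

Our second result concerns the {\it $T$-systems}
\begin{equation}\label{Tsys}
 T_j(t+1)\,T_j(t-1)=\prod_iT_i(t)^{\Gamma_{ij}}+\prod_iT_i(t)^{\Delta_{ij}}
\end{equation}
attached to connected recurrent pairs $(\Gamma,\Delta)$ of commuting bipartite matrices (see Subsection \ref{sub:pairs}). Symmetric pairs correspond to bipartite recurrent quivers. For these, Galashin and Pylyavskyy \cite{GP1} proved that \eqref{Tsys} is periodic exactly when $\Gamma$ and $\Delta$ are of finite type, extending Zamolodchikov periodicity \cite{K}. Outside this case, they showed that linear recurrences can exist only in affine $\boxtimes$ finite type \cite{GP2}, and that the algebraic entropy can vanish only in affine $\boxtimes$ finite or affine $\boxtimes$ affine type \cite{GP3}. They conjectured the converse of each statement. We prove both conjectures, also for non-symmetric pairs, without using the classifications in \cite{GP2,GP3}.

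\begin{theorem}\label{Zam}
Let $(\Gamma,\Delta)$ be a connected recurrent pair such that $\Gamma$ is of affine type.
\begin{itemize}
 \item[(1)] If $\Delta$ is of finite type, then \eqref{Tsys} is Zamolodchikov integrable, that is, the values at each vertex satisfy a linear recurrence with constant coefficients. The coefficients can be taken to be Laurent polynomials which are conserved under $t\mapsto t+2$.
 \item[(2)] If $\Delta$ is of affine type, then $\deg T_j(t)=O(|t|^3)$ for all $j$. In particular, the algebraic entropy $\max_j\limsup_{t\to\infty}t^{-1}\log\deg T_j(t)$ is zero.
\end{itemize}
\end{theorem}

Earlier cases of (1) include friezes of affine quivers, where $\Delta=0$ \cite{ARS,KS}, $Q$-systems of type $A$ \cite{DK}, and tensor products of type $\hat{A}\otimes A$ \cite{P,GP2}. These works also give explicit recurrences, which our method does not. In case (2), a sharper, quadratic rate of growth is predicted in \cite{GP3}, and we do not prove that refinement.

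The main step towards Theorem \ref{main} is an analogue of Theorem \ref{Dehn} in which no surface is present. We write $g_j(n)$ for the $g$-vector of $x_j(n)$.

\begin{theorem}\label{twist}
If $\varphi$ has linear growth, then there are $p\ge1$ and an integer matrix $\Lambda$ with $(\Lambda-1)^2=0$ such that
\[
 g_j(n+mp)=g_j(n)+m(\Lambda-1)g_j(n)
\]
for all $j$, all $m\ge0$ and all sufficiently large $n$. Moreover, the tropical signs along the repetitions of $\varphi$ are eventually periodic.
\end{theorem}

The last assertion is a form of the sign stability introduced by Ishibashi and Kano \cite{IK}. It is a hypothesis in their work on algebraic entropy, while here it follows from the growth condition.

Given Theorem \ref{twist}, we follow the $g$-vector cones to their limit, as in \cite{Y}. Expansions near such limits were used for theta functions in \cite{MQ,R}. At the limit, $x_j(n)$ becomes an infinite sum of geometric progressions in $n$ whose ratios tend to zero in the $y$-adic topology. We then compare the order and the degree of Hankel determinants, which is the method of the Borel--Dwork rationality criterion \cite{D}.

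Section \ref{sec:twist} collects the facts on $c$-vectors and $g$-vectors that we need and proves Theorem \ref{twist}. Section \ref{sec:rec} constructs the expansion at the limit and derives Theorem \ref{main} and Corollary \ref{CH}. Section \ref{sec:T} estimates degrees in $T$-systems and deduces Theorem \ref{Zam}.

\section{Asymptotic behavior of $g$-vectors under mutation loops}\label{sec:twist}

\subsection{Cluster algebras and mutation loops}\label{sub:cluster}

We follow the conventions of \cite{FZ07}. Put $[a]_+=\max(a,0)$ and $\bN=\bZ_{\ge0}$, and let $e_1,\ldots,e_r$ be the standard basis of $\bZ^r$. Fix a diagonal matrix $D$ with positive integer entries $D_1,\ldots,D_r$ such that $DB$ is skew-symmetric. For $a,d\in\bZ^r$, we set
\[
 \langle a,d\rangle=a^{\top}Dd,\qquad |d|=d_1+\cdots+d_r,\qquad \hy^d=x^{Bd}y^d.
\]
A nonzero vector is {\it sign-coherent} if it lies in $\bN^r$ or in $-\bN^r$, and its {\it sign} is $+1$ or $-1$ accordingly.

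Let $s$ be a seed obtained by mutations from the initial seed $(x,y,B)$ with principal coefficients. It consists of a matrix $B_s$, coefficients $y^{C_se_j}$, and cluster variables
\[
 x_{j;s}=x^{g_{j;s}}F_{j;s}(\hy).
\]
Here $F_{j;s}$ is the {\it $F$-polynomial}, the columns of $C_s$ are the {\it $c$-vectors}, and the {\it $g$-vectors} $g_{j;s}$ are the columns of a matrix $G_s$.

For a matrix $A=(a_{ij})$, let $M_k(A)$ be obtained from the identity matrix by replacing the $(k,k)$-entry with $-1$ and the $(k,j)$-entry with $[a_{kj}]_+$ for $j\ne k$. It is an involution, and it changes only the $k$-th coordinate of a column vector.

\begin{theorem}\label{known}
The following hold for every seed $s$.
\begin{itemize}
 \item[(1)] \cite{GHKK} Every cluster variable is a Laurent polynomial with nonnegative integer coefficients in $x_{1;s},\ldots,x_{r;s},y_1,\ldots,y_r$. Each $F_{j;s}$ has constant term $1$, and the columns of $C_s$ are sign-coherent.
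 \item[(2)] \cite{FZ07,NZ} We have $G_s,C_s\in GL_r(\bZ)$, $G_s^{\top}DC_s=D$ and $G_sB_s=BC_s$.
 \item[(3)] \cite[Proposition 1.3]{NZ} If $s'=\mu_k(s)$ and $\ve=\sgn(C_se_k)$, then
 \[
  C_{s'}=C_sM_k(\ve B_s),\qquad G_{s'}=G_sM_k(-\ve B_s^{\top})^{\top}.
 \]
 \item[(4)] \cite[Theorem 1.2, Proposition 1.4]{NZ} The columns of $C_s^{-1}$ are sign-coherent. Moving the seed which carries the principal coefficients by one mutation in direction $k$ replaces $C_s$ with $M_k(-\eta B)C_s$, where $\eta=\sgn(C_s^{-1}e_k)$.
\end{itemize}
\end{theorem}

The results of \cite{NZ} assume the sign-coherence in (1). The sign $\ve$ in (3) is called the {\it tropical sign} of the mutation.

Let $\varphi=(k_0,\ldots,k_{\ell-1})$ be a mutation loop, so that $\mu_{k_{\ell-1}}\cdots\mu_{k_0}(B)=B$. Consecutive indices may be equal. Note that a loop which restores $B$ only up to a permutation has a power of this form. We extend $(k_b)$ to an $\ell$-periodic sequence indexed by $b\in\bZ$, and define seeds $s_b$ by
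\[
 s_0=(x,y,B),\qquad s_{b+1}=\mu_{k_b}(s_b).
\]
Then $B_{s_{b+\ell}}=B_{s_b}$. We put
\[
 c_b=C_{s_b}e_{k_b},\qquad \ve_b=\sgn c_b,\qquad \beta_b=\ve_bc_b\in\bN^r\setminus\{0\}.
\]
For $n\in\bZ$, the data of the seed $s_{n\ell}$ are denoted by $x_j(n)$, $g_j(n)$, $F_j(n)$, $G(n)$ and $C(n)$. When $\varphi$ is replaced with a power, the seeds $s_b$ stay the same and $\ell$ is replaced with a multiple. Linear growth is preserved.

\subsection{Periodic stretches of tropical signs}

No growth condition is needed in this subsection and the next one. We first show that the tropical signs are periodic on arbitrarily long intervals.

\begin{proposition}\label{stretch}
After replacing $\varphi$ with a power, there is an $\ell$-periodic sequence of signs $(\ve^*_b)_{b\in\bZ}$ with the following property. For every $N\ge0$, there is $m\ge N$ such that
\[
 \ve_b=\ve^*_b\quad\text{for }(m-N)\ell\le b<(m+N)\ell.
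\]
\end{proposition}

\begin{proof}
For $a,b\ge0$, let $C_{a,b}$ be the $C$-matrix at $s_b$ when the principal coefficients are placed at $s_{-a}$. By periodicity, $C_{a+\ell,b}=C_{a,b+\ell}$. The vectors
\[
 v(a,b)=C_{a,b}\,e_{k_b},\qquad u(a,b)=C_{a,b}^{-1}\,e_{k_{-a-1}}
\]
are primitive and sign-coherent, and $v(0,b)=c_b$. Theorem \ref{known}(3),(4) gives
\begin{equation}\label{grid}
\begin{split}
 v(a+1,b)&=M_{k_{-a-1}}\bigl(-\sgn u(a,b)\cdot B_{s_{-a}}\bigr)\,v(a,b),\\
 u(a,b+1)&=M_{k_b}\bigl(\sgn v(a,b)\cdot B_{s_b}\bigr)\,u(a,b).
\end{split}
\end{equation}

For $n\ge0$, let $z_1(n),\ldots,z_{2\ell}(n)$ be the list of the vectors $v(0,n\ell+i)$ and $u(i,n\ell)$ for $0\le i<\ell$. Apply \eqref{grid} successively at all $(a,b)$ with $0\le a<\ell$ and $n\ell\le b<(n+1)\ell$. Since $v(\ell,b)=v(0,b+\ell)$, this transforms the list at time $n$ into the list at time $n+1$, by a rule independent of $n$. During this step, each vector is multiplied by $\ell$ matrices of the form $M_k(A)$ from a fixed finite set, and each matrix is selected by the current sign of another vector. Hence there is $K\ge1$ such that the maximum norm $\|\cdot\|$ of a vector changes by a factor between $K^{-1}$ and $K$ during any part of one step.

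A primitive vector of norm greater than $1$ has at least two nonzero coordinates, and $M_k(A)$ changes at most one of them. Since all vectors in \eqref{grid} are sign-coherent, a vector with $\|z_i(n)\|>K$ keeps its sign during the whole step from $n$ to $n+1$.

Choose a subset $S\subseteq\{1,\ldots,2\ell\}$ which is maximal with the property
\[
 \sup_{n\ge0}\,\min_{i\in S}\|z_i(n)\|=\infty,
\]
where the empty set has this property by convention. By maximality, there is $\rho\ge K$ such that, at any time $n$,
\[
 \|z_i(n)\|>\rho\text{ for all }i\in S\quad\Longrightarrow\quad\|z_i(n)\|\le\rho\text{ for all }i\notin S.
\]
The condition on the left holds on arbitrarily long intervals of time, because norms change by bounded factors. On such an interval, the vectors indexed by $S$ have constant signs. The list of the other vectors therefore evolves by a fixed map, and it stays in a finite set whose cardinality $h$ does not depend on the interval. After at most $h$ steps, this list is periodic with period dividing $h!$.

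Thus $(\ve_b)$ has period $h!\,\ell$ on arbitrarily long intervals. There are only finitely many sequences of signs with this period, so one of them occurs on arbitrarily long intervals. We replace $\varphi$ with $\varphi^{h!}$.
\end{proof}

\subsection{Signed mutations}

We now apply the signs $\ve_b^*$ from the initial seed on, whether or not they are the tropical signs. For this we use signed mutations (see \cite{FG,IN}).

Consider a triple $(X,Y,B')$, where $X_1,\ldots,X_r,Y_1,\ldots,Y_r$ freely generate $\bQ(x,y)$ and $B'=(b_{ij})$ is skew-symmetrizable. Put $\hY_j=Y_j\prod_iX_i^{b_{ij}}$. The {\it signed mutation} $\mu_k^{\ve}$, for $\ve=\pm1$, replaces $B'$ with $\mu_k(B')$, fixes $X_j$ for $j\neq k$, and sets
\begin{equation}\label{signed}
 X_k'=X_k^{-1}\prod_iX_i^{[-\ve b_{ik}]_+}\cdot(1+\hY_k^{\ve}),\qquad Y_k'=Y_k^{-1},\qquad Y_j'=Y_jY_k^{[\ve b_{kj}]_+}\ \ (j\ne k).
\end{equation}
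On a seed $s$, this is the usual mutation if $\ve$ is the tropical sign. For either sign and $i,j\ne k$, the $(i,j)$-entry of $\mu_k(B')$ is $b_{ij}+[-\ve b_{ik}]_+b_{kj}+b_{ik}[\ve b_{kj}]_+$. Substitution gives
\begin{equation}\label{Yhat}
 \hY_k'=\hY_k^{-1},\qquad \hY_j'=\hY_j\hY_k^{[\ve b_{kj}]_+}(1+\hY_k^{\ve})^{-b_{kj}}\ \ (j\neq k),
\end{equation}
and the right-hand sides do not depend on $\ve$. By \eqref{signed} and \eqref{Yhat}, the inverse of $\mu_k^{\ve}$ is $\mu_k^{-\ve}$.

Let $\varphi$ and $(\ve_b^*)$ be as in Proposition \ref{stretch}. Applying $\mu_{k_b}^{\ve_b^*}$ for $b=0,\ldots,\ell-1$ to $(x,y,B)$ gives a triple $(\Phi(x),\Phi(y),B)$, and this defines an automorphism $\Phi$ of $\bQ(x,y)$. For $n\in\bZ$, the triple $(\Phi^n(x),\Phi^n(y),B)$ is obtained by repeating this sequence, or its inverse, $|n|$ times. Let $E$ be the product, from left to right, of the matrices $M_{k_b}(-\ve^*_bB_{s_b}^{\top})^{\top}$ for $b=0,\ldots,\ell-1$.

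\begin{lemma}\label{monomial}
Let $n\in\bZ$ and $1\le j\le r$.
\begin{itemize}
 \item[(1)] There is $d_j(n)\in\bZ^r$ such that $\Phi^n(x_j)=y^{-d_j(n)}x_j(n)$.
 \item[(2)] The monomial $x^{E^ne_j}$ occurs in the Laurent polynomial $\Phi^n(x_j)$.
 \item[(3)] The monomial $y^{d_j(n)}$ occurs in $F_j(n)$, and $g_j(n)=E^ne_j-Bd_j(n)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Call $(X,Y,B_s)$ a rescaling of the seed $s$ if all $Y_i$ and all $X_i/x_{i;s}$ are Laurent monomials in $y$, and the elements $\hY_i$ agree with those of $s$. The two choices of $\ve$ in \eqref{signed} give values of $X_k'$ with ratio $Y_k^{\pm1}$. Together with \eqref{Yhat}, this shows that $\mu_k^{\ve}$ takes a rescaling of $s$ to a rescaling of $\mu_k(s)$, for either sign. The assertion follows by induction.

(2) Write $\Phi^n(x_j)=\sum\alpha_{a,d}\,x^ay^d$, and take $m$ as in Proposition \ref{stretch} for $N=|n|$. The usual mutations between $s_{m\ell}$ and $s_{(m+n)\ell}$ coincide with our signed mutations. Therefore
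\[
 x_j(m+n)=\sum\alpha_{a,d}\,x(m)^a\,y^{C(m)d},\qquad G(m+n)=G(m)E^n.
\]
We compare the parts of lowest total degree in $y$. On the left, this part is $x^{G(m)E^ne_j}$. For $x(m)^ay^{C(m)d}$, it is $x^{G(m)a}y^{C(m)d}$. These monomials are distinct for distinct $(a,d)$, since $G(m)$ and $C(m)$ are invertible, so they do not cancel. Hence $\alpha_{a,d}\ne0$ for $(a,d)=(E^ne_j,0)$.

(3) This follows from (1), (2) and $x_j(n)=x^{g_j(n)}F_j(n)(\hy)$.
\end{proof}

\subsection{Proof of Theorem \ref{twist}}

We prove a more precise statement, which is also needed in Section \ref{sec:rec}.

\begin{proposition}\label{linear}
Assume that $\varphi$ has linear growth. After replacing $\varphi$ with a power, there are $b_0\ge0$ and $\Lambda,L\in GL_r(\bZ)$ such that
\[
 \ve_{b+\ell}=\ve_b,\qquad G_{s_{b+\ell}}=\Lambda G_{s_b},\qquad C_{s_{b+\ell}}=LC_{s_b}\qquad\text{for all }b\ge b_0.
\]
They satisfy $(\Lambda-1)^2=(L-1)^2=0$, $\Lambda B=BL$ and $\langle\Lambda a,Ld\rangle=\langle a,d\rangle$ for all $a,d\in\bZ^r$.
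\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{monomial}. By linear growth and Lemma \ref{monomial}(3), both $g_j(n)$ and $d_j(n)$ are $O(n)$ as $n\to+\infty$, and hence so is $E^n$. The eigenvalues of $E\in GL_r(\bZ)$ then have absolute value at most $1$, so they are roots of unity by Kronecker's theorem. The Jordan blocks of $E$ have size at most $2$. Passing to a further power of $\varphi$, we may assume that $(E-1)^2=0$, that is, $E+E^{-1}=2$.

By Theorem \ref{known}(1) and Lemma \ref{monomial}, the Laurent polynomials $\Phi^{\pm1}(x_j)$ have nonnegative integer coefficients and contain $x^{E^{\pm1}e_j}$. Thus $\Phi(x_j)\Phi^{-1}(x_j)=x_j^2+H$, where $H$ is a Laurent polynomial with nonnegative coefficients. Applying $\Phi^n$, we get
\begin{equation}\label{convex}
 \Phi^{n+1}(x_j)\,\Phi^{n-1}(x_j)=\Phi^n(x_j)^2+\Phi^n(H).
\end{equation}
Each nonzero term here is a quotient of polynomials with nonnegative coefficients. For such functions, the order of a sum along $y_i=0$ is the minimum of the orders. Since $F_j(n)$ has constant term $1$, the order of $\Phi^n(x_j)$ along $y_i=0$ is the $i$-th coordinate of $-d_j(n)$. Therefore \eqref{convex} gives the coordinatewise inequality
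\[
 d_j(n+1)+d_j(n-1)\ge2d_j(n).
\]
The differences of a convex integer sequence of size $O(n)$ are nondecreasing and bounded, so they are eventually constant. Thus $d_j(n)$ is an affine function of $n$ for large $n$. By Lemma \ref{monomial}(3), so is $G(n)$.

As $\det G(n)=\pm1$, Theorem \ref{known}(2) shows that $C(n)$ is polynomial in $n$ for large $n$. If $C_{s_{n\ell+i}}$ is polynomial for large $n$, then $\ve_{n\ell+i}$ is eventually constant, and $C_{s_{n\ell+i+1}}$ is polynomial for large $n$ by Theorem \ref{known}(3). Induction on $i=0,\ldots,\ell-1$ gives $n_0$ such that $\ve_{b+\ell}=\ve_b$ for $b\ge b_0:=n_0\ell$.

Put $\Lambda=G(n_0+1)G(n_0)^{-1}$ and $L=C(n_0+1)C(n_0)^{-1}$. For $b\ge b_0$, the mutations at steps $b$ and $b+\ell$ act by the same right multiplications. Hence $G_{s_{b+\ell}}=\Lambda G_{s_b}$ and $C_{s_{b+\ell}}=LC_{s_b}$ for $b\ge b_0$. For large $n$, we have
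\[
 (\Lambda-1)^2G(n)=G(n+2)-2G(n+1)+G(n)=0.
\]
Finally, Theorem \ref{known}(2) for $s_{b_0}$ and $s_{b_0+\ell}$ gives $\Lambda B=BL$ and $\Lambda^{\top}DL=D$. The last equality also implies $(L-1)^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twist}]
Let $\varphi^p$ be the power given by Proposition \ref{linear}. For large $n$, we have $g_j(n+mp)=\Lambda^mg_j(n)$, and $\Lambda^m=1+m(\Lambda-1)$. The periodicity of the signs is part of the proposition.
\end{proof}

\subsection{Example of Proposition \ref{linear}}\label{Kro}

Let $B=\left(\begin{smallmatrix}0&2\\-2&0\end{smallmatrix}\right)$ and $\varphi=(1,2)$. This loop is the square of the Dehn twist of an annulus with one marked point on each boundary component. For $b\ge0$, we have $c_b=(b+1,b)$ and $\ve_b=+1$. Thus $b_0=0$ and
\[
 \Lambda=\begin{pmatrix}-1&-2\\2&3\end{pmatrix},\qquad L=\begin{pmatrix}3&-2\\2&-1\end{pmatrix}.
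\]
The cones spanned by $g_1(n)=(1-2n,2n)$ and $g_2(n)=(-2n,2n+1)$ converge to the ray spanned by $(-1,1)$.

\section{Linear recurrences}\label{sec:rec}

\subsection{Mutations as formal automorphisms}

Let $\cR=\bQ[x_1^{\pm1},\ldots,x_r^{\pm1}][[y_1,\ldots,y_r]]$. The {\it order} of an element is its lowest total degree in $y$, and limits are taken in the corresponding topology. We recall the decomposition of mutations of Fock and Goncharov \cite{FG}, in the form used for scattering diagrams \cite{GHKK}.

For $d\in\bN^r\setminus\{0\}$, define a continuous derivation of $\cR$ by $\partial_d(x^ay^e)=\langle a,d\rangle\,\hy^dx^ay^e$. Since $DB$ is skew-symmetric, we have
\begin{equation}\label{Lie}
 [\partial_d,\partial_{d'}]=\langle Bd',d\rangle\,\partial_{d+d'}.
\end{equation}
By the Baker--Campbell--Hausdorff formula, the automorphisms $\exp(\sum_d\alpha_d\partial_d)$ with $\alpha_d\in\bQ$ form a complete group. They fix each $y_i$ and preserve orders. For $b\ge0$, this group contains the automorphism
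\[
 q_b:x^a\longmapsto x^a(1+\hy^{\beta_b})^{-\langle a,c_b\rangle/D_{k_b}},
\]
whose logarithm is $\ve_bD_{k_b}^{-1}\sum_{i\ge1}(-1)^ii^{-2}\partial_{i\beta_b}$. We put $Q_b=q_0q_1\cdots q_{b-1}$.

\begin{lemma}\label{FGdec}
We have $x_{j;s_b}=Q_b(x^{g_{j;s_b}})$ for all $j$ and $b\ge0$.
\end{lemma}

\begin{proof}
We use induction on $b$, and write $k=k_b$ and $g'=g_{k;s_{b+1}}$. Since $G_{s_b}B_{s_b}=BC_{s_b}$, the element $\hY_k$ of the seed $s_b$ is $Q_b(\hy^{c_b})$. By \eqref{signed} and Theorem \ref{known}(3),
\[
 x_{k;s_{b+1}}=Q_b\bigl(x^{g'}(1+\hy^{\beta_b})\bigr).
\]
Theorem \ref{known}(2),(3) gives $\langle g',c_b\rangle=-D_k$ and $\langle g_{j;s_b},c_b\rangle=0$ for $j\ne k$. Hence $q_b$ sends $x^{g'}$ to $x^{g'}(1+\hy^{\beta_b})$ and fixes $x^{g_{j;s_b}}$ for $j\neq k$.
\end{proof}

\subsection{Expansion at the limit}

In this subsection, $\varphi$ has linear growth and has been replaced with the power in Proposition \ref{linear}. For $b\ge b_0$ and $n\ge0$, we have
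\begin{equation}\label{beta}
 \beta_{b+n\ell}=\beta_b+n(L-1)\beta_b.
\end{equation}
All these vectors lie in $\bN^r$, so $(L-1)\beta_b\in\bN^r$.

\begin{lemma}\label{limit}
The automorphisms $P_n=q_{n\ell}q_{n\ell+1}\cdots q_{n\ell+\ell-1}$ converge to the identity. Consequently, the limit $Q_\infty=\lim_{n\to\infty}Q_{n\ell}$ exists.
\end{lemma}

\begin{proof}
Let $b\ge b_0$. If $L\beta_b=\beta_b$, then $q_{b+n\ell}=q_b$ for all $n\ge 0$. Otherwise, $q_{b+n\ell}\to\id$ by \eqref{beta}. So $P_n$ converges to a product of factors of the first kind. By \eqref{Lie}, this limit has the form $\exp(\sum_{Ld=d}\alpha_d\partial_d)$.

Suppose that it is not the identity. Choose $d$ with $\alpha_d\ne0$ and $|d|$ minimal. For large $n$ and any $a\in\bZ^r$, the coefficient of $x^a\hy^d$ in $P_n^{\pm1}(x^a)$ is $\pm\alpha_d\langle a,d\rangle$. By Lemma \ref{FGdec},
\[
 P_n(x^{g_j(n+1)})=Q_{n\ell}^{-1}(x_j(n+1)),\qquad P_n^{-1}(x^{g_j(n)})=Q_{(n+1)\ell}^{-1}(x_j(n)).
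\]
Since $Q_b^{-1}$ sends the cluster variables of $s_b$ to monomials and fixes $y$, both elements have nonnegative coefficients by Theorem \ref{known}(1). Therefore
\[
 \alpha_d\langle g_j(n+1),d\rangle\ge0\ge\alpha_d\langle g_j(n),d\rangle.
\]
But $\langle g_j(n+1),d\rangle=\langle\Lambda g_j(n),Ld\rangle=\langle g_j(n),d\rangle$. Hence $\langle g_j(n),d\rangle=0$ for all $j$, which contradicts $d\ne0$.
\end{proof}

\begin{proposition}\label{expand}
Let $b\ge b_0$ and $1\le j\le r$. There are $A_\kappa,W_\kappa\in\cR$ for $\kappa\in\bN^r$ such that $A_\kappa\to0$ as $|\kappa|\to\infty$, the order of $W_\kappa$ is $|\kappa|$, and
\[
 x_{j;s_{b+n\ell}}=\sum_{\kappa\in\bN^r}A_\kappa W_\kappa^{\,n}\quad\text{for all }n\ge0.
\]
\end{proposition}

\begin{proof}
Let $\sigma\subseteq\bN^r$ be the monoid generated by the vectors $\beta_i$ and $(L-1)\beta_i$ for $i\ge b_0$. Since $(L-1)^2=0$, we have $(L-1)\sigma\subseteq\sigma$. In particular, $L\sigma\subseteq\sigma$ and $|Ld|\ge|d|$ for $d\in\sigma$. Let $\cR_\sigma\subseteq\cR$ be the closed subring of series whose $y$-exponents lie in $\sigma$. Then
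\[
 \lambda:x^ay^d\longmapsto x^{\Lambda a}y^{Ld}
\]
is a continuous endomorphism of $\cR_\sigma$, and $\lambda(\hy^d)=\hy^{Ld}$ because $\Lambda B=BL$.

For $i\ge b_0$, the automorphisms $q_i^{\pm1}$ preserve $\cR_\sigma$, and Proposition \ref{linear} gives $\lambda q_i=q_{i+\ell}\lambda$ on $\cR_\sigma$. By Lemma \ref{limit}, we can define
\[
 Z_i=Q_\infty^{-1}Q_i=\lim_{n\to\infty}(q_iq_{i+1}\cdots q_{n\ell-1})^{-1}.
\]
It also preserves $\cR_\sigma$ and satisfies $\lambda Z_i=Z_{i+\ell}\lambda$. With $g=g_{j;s_b}$, Lemma \ref{FGdec} yields
\[
 x_{j;s_{b+n\ell}}=Q_\infty Z_{b+n\ell}\lambda^n(x^g)=Q_\infty\lambda^nZ_b(x^g).
\]

By the form of the $q_i$, we have $Z_b(x^g)=\sum_{d\in\sigma}h_d\,x^g\hy^d$ with $h_d\in\bQ$. Moreover,
\[
 \lambda^n(x^g\hy^d)=x^g\hy^d\cdot\bigl(x^{(\Lambda-1)g}\,\hy^{(L-1)d}\bigr)^n.
\]
The assertion follows by setting
\[
 A_\kappa=Q_\infty\Bigl(\sum_{d\in\sigma,\ (L-1)d=\kappa}h_d\,x^g\hy^d\Bigr),\qquad W_\kappa=Q_\infty\bigl(x^{(\Lambda-1)g}\,\hy^\kappa\bigr).\qedhere
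\]
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{CH}}

A sequence $(a_n)_{n\ge0}$ in a field is {\it linearly recurrent} if it is annihilated by a monic polynomial in the shift operator, or equivalently, if $\sum a_nz^n$ is a rational function. The annihilating monic polynomial of least degree is its {\it minimal polynomial}. Linearly recurrent sequences are closed under sums, products, interleaving, and changing or adding finitely many terms.

\begin{lemma}\label{Hankel}
Let $a_n\in\bZ[x^{\pm1},y]$ have degree $O(n)$. If $a_n=\sum_{\kappa\in\bN^r}A_\kappa W_\kappa^{\,n}$ for all $n\ge0$, where $A_\kappa\to0$ and $W_\kappa$ has order $|\kappa|$, then $(a_n)$ is linearly recurrent over $\bQ(x,y)$.
\end{lemma}

\begin{proof}
By Kronecker's criterion (see \cite[Chapter I]{S}), it suffices to show that $H_m=\det(a_{i+j})_{0\le i,j<m}$ vanishes for all large $m$. Take an integer $K\ge1$ such that $a_n$ has total degree at most $K(n+1)$ in $y$. Then $H_m$ is a polynomial in $y$ of total degree at most $2Km^2$.

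On the other hand, multilinearity in the rows gives
\[
 H_m=\sum_{\kappa_0,\ldots,\kappa_{m-1}}\ \prod_{i=0}^{m-1}A_{\kappa_i}W_{\kappa_i}^{\,i}\cdot\det\bigl(W_{\kappa_i}^{\,j}\bigr)_{0\le i,j<m}.
\]
A term vanishes unless the $\kappa_i$ are distinct. In that case, at most $(5K)^r$ of them satisfy $|\kappa_i|<5K$, so the order of the term is at least
\[
 \sum_{i=0}^{m-1}i\,|\kappa_i|\ \ge\ 5K\Bigl(\frac{m(m-1)}{2}-(5K)^rm\Bigr).
\]
This exceeds $2Km^2$ for large $m$, and thus $H_m=0$.
\end{proof}

The next statement is a standard form of Fatou's lemma.

\begin{lemma}\label{Fatou}
Let $R$ be a Noetherian integrally closed domain. If a sequence in $R$ is linearly recurrent over the fraction field of $R$, then its minimal polynomial has coefficients in $R$.
\end{lemma}

\begin{proof}
Let $m$ be the degree of the minimal polynomial. The $R$-module generated by the shifts of the sequence embeds into $R^m$ by taking the first $m$ terms, so it is finitely generated. Hence the shift operator on it is annihilated by a monic polynomial over $R$. The minimal polynomial is a monic factor of this polynomial. Its coefficients are integral over $R$, so they lie in $R$.
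\end{proof}

\begin{proposition}\label{allb}
If $\varphi$ has linear growth, then $(x_{j;s_{b+n\ell}})_{n\ge0}$ is linearly recurrent for all $j$ and $b\ge0$, and its minimal polynomial has coefficients in $\bZ[x^{\pm1},y]$.
\end{proposition}

\begin{proof}
By Lemma \ref{Fatou}, only the first assertion needs a proof. By interleaving, we may assume that $\varphi$ is the power in Proposition \ref{linear} and that $b\ge b_0$. Nonzero Laurent polynomials satisfy $\deg f\le\deg(ff')+\deg f'$. Moreover, $c_i=O(i)$ by \eqref{beta}. Starting from $\deg x_j(n)=O(n)$ and applying a bounded number of exchange relations, we obtain $\deg x_{j;s_{b+n\ell}}=O(n)$. Now Proposition \ref{expand} and Lemma \ref{Hankel} apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (1)$\Rightarrow$(2) is Proposition \ref{allb} for $b=0$. Conversely, (2) gives
\[
 \deg x_j(n+m)\le\max_{0\le i<m}\deg x_j(n+i)+\max_i\deg J_i,
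\]
which implies (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{CH}]
Let $f$ be a cluster variable of $\cA$, reached from the initial seed by a sequence $w$ of mutations. Consider the loop which runs through $w$, then through $w$ backwards, and then through $\varphi$. It gives the same variables $x_j(n)$ as $\varphi$, so it has linear growth. We apply Proposition \ref{allb} to it, with $b$ the length of $w$, and set $y=1$. This shows that $(\varphi^n(f))_{n\ge0}$ is linearly recurrent over $\bQ(x)$. Taking sums and products, we get the same for every $f\in\cA$.

Let $\pi$ be the minimal polynomial of this sequence. Applying $\varphi^{-1}$ to its coefficients gives a monic polynomial of the same degree which annihilates $(\varphi^n(f))_{n\ge-1}$. It must be $\pi$, so the coefficients are $\varphi$-invariant. By Lemma \ref{Fatou}, they lie in the Laurent polynomial ring of every cluster, that is, in the upper cluster algebra.

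Finally, let $\det B\ne0$. The relations for $f=x_j$ imply $\deg\varphi^n(x_j)=O(n)$, as in the previous proof. Assume this bound. The exponents of $\varphi^n(x_j)$ are the vectors $g_j(n)+Bd$, where $d$ runs over the exponents of $F_j(n)$, including $0$. Hence $g_j(n)$ and all $Bd$ are $O(n)$, and so are all $d$. Thus $\varphi$ has linear growth.
\end{proof}

\subsection{Example of a linear recurrence}

For the loop in Subsection \ref{Kro}, put $z_{2n}=x_1(n)$ and $z_{2n+1}=x_2(n)$. The exchange relations are $z_{t+2}z_t=z_{t+1}^2+y_1^{t+1}y_2^t$ for $t\ge0$, and they give
\[
 z_{t+2}-Jz_{t+1}+y_1y_2z_t=0,\qquad J=\frac{x_2^2+y_1+y_1y_2x_1^2}{x_1x_2}.
\]
The two characteristic roots lie in $\cR$ and have orders $0$ and $2$. Their squares are the ratios $W_{(0,0)}$ and $W_{(2,2)}$ in Proposition \ref{expand}.

\section{$T$-systems}\label{sec:T}

\subsection{Recurrent pairs}\label{sub:pairs}

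Fix a partition $\{1,\ldots,r\}=I_0\sqcup I_1$, and let $I_t$ depend only on the parity of $t\in\bZ$. A {\it recurrent pair} consists of $r\times r$ matrices $\Gamma$ and $\Delta$ with entries in $\bN$ such that:
\begin{itemize}
 \item $\Gamma_{ij}=\Delta_{ij}=0$ if $i$ and $j$ lie in the same part, and $\Gamma_{ij}\Delta_{ij}=0$ for all $i,j$;
 \item $D\Gamma$ and $D\Delta$ are symmetric for some positive integer diagonal matrix $D$;
 \item $\Gamma\Delta=\Delta\Gamma$.
\end{itemize}
The pair is {\it connected} if $\Gamma+\Delta$ is irreducible. We say that $\Gamma$ is of {\it finite} (resp., {\it affine}) {\it type} if so is every indecomposable block of the generalized Cartan matrix $2-\Gamma$, and similarly for $\Delta$. The pair is of affine $\boxtimes$ finite type if one matrix is of affine type and the other is of finite type, and of affine $\boxtimes$ affine type if both are of affine type. Since \eqref{Tsys} is symmetric in $\Gamma$ and $\Delta$, we may take $\Gamma$ to be affine in both cases.

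The $T$-system \eqref{Tsys} determines $T_j(t)$ for $t\in\bZ$ and $j\in I_t$ from the initial values $T_j(0)=x_j$ for $j\in I_0$ and $T_j(1)=x_j$ for $j\in I_1$. To realize it by mutations, define a skew-symmetrizable matrix $B=(b_{ij})$ by
\[
 b_{ij}=\begin{cases}\Delta_{ij}-\Gamma_{ij}&\text{if }j\in I_0,\\ \Gamma_{ij}-\Delta_{ij}&\text{if }j\in I_1.\end{cases}
\]
The mutations at the indices in $I_0$ commute. Their composition changes the signs of the entries between $I_0$ and $I_1$, and adds $(\Delta\Gamma-\Gamma\Delta)_{ij}=0$ to the $(i,j)$-entry for $i,j\in I_1$. So it takes $B$ to $-B$. In the same way, the mutations at $I_1$ take $-B$ to $B$. Together they form a mutation loop $\varphi$.

After mutating the seed $(x,y,B)$ at $I_0,I_1,\ldots,I_{t-1}$, we reach a seed $s^t$ with matrix $(-1)^tB$. For $j\in I_t$, we denote its $j$-th cluster variable by $\tilde{T}_j(t)$. The exchange relations show that $T_j(t)=\tilde{T}_j(t)|_{y=1}$.

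Assume that the pair is connected, and let $\nu$ be a positive row eigenvector of $\Gamma+\Delta$. By the Perron--Frobenius theorem, its eigenspace is one-dimensional. As $\Gamma$ and $\Delta$ commute, we obtain
\[
 \nu\Gamma=\gamma\nu,\qquad\nu\Delta=\delta\nu
\]
for some $\gamma,\delta\ge0$, which are the spectral radii of $\Gamma$ and $\Delta$. This common eigenvector was used in \cite{St,GP1}. By \cite[Theorem 4.3]{Kac}, $\Gamma$ is of finite type if and only if $\gamma<2$, and of affine type if and only if $\gamma=2$. The same holds for $\Delta$ and $\delta$.

\subsection{Proof of Theorem \ref{Zam}}

We give $y^d$ the {\it weight} $\nu d=\sum_i\nu_id_i$. The weight of a polynomial is the largest weight of its monomials. With this choice, all degrees are controlled by one scalar recursion.

\begin{proposition}\label{scalar}
Assume that $\gamma=2$, and define real numbers $f_t$ by $f_0=f_1=0$ and
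\begin{equation}\label{frec}
 f_{t+2}+f_t=\max\{2f_{t+1},\ 2t+1+\delta f_{t+1}\}.
\end{equation}
For $t\ge0$ and $j\in I_t$, the $F$-polynomial of $\tilde{T}_j(t)$ has weight $f_t\nu_j$, and its $g$-vector is $O(t)$.
\end{proposition}

\begin{proof}
Let $c_j^t$ be the $j$-th $c$-vector of $s^t$. We claim that
\[
 \nu c_j^t=\begin{cases}(2t+1)\nu_j&\text{if }j\in I_t,\\ -(2t-1)\nu_j&\text{if }j\in I_{t+1}.\end{cases}
\]
This is true for $t=0$. If it holds for $t$, then the mutations at $I_t$ have tropical sign $+1$ by sign-coherence. Theorem \ref{known}(3) gives $c_j^{t+1}=-c_j^t$ for $j\in I_t$, and $c_j^{t+1}=c_j^t+\sum_k\Gamma_{kj}c_k^t$ for $j\in I_{t+1}$. The claim for $t+1$ follows from $\nu\Gamma=2\nu$.

Thus, for $j\in I_t$, the exchange relation is
\[
 \tilde{T}_j(t+2)\,\tilde{T}_j(t)=\prod_i\tilde{T}_i(t+1)^{\Gamma_{ij}}+y^{c_j^t}\prod_i\tilde{T}_i(t+1)^{\Delta_{ij}}.
\]
Setting $x=1$, we get the same relation for the $F$-polynomials. Their coefficients are nonnegative, so the weight of the right-hand side is the maximum of the weights of its two terms. The assertion on weights follows by induction.

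Let $G^t$ be the $r\times r$ matrix whose $j$-th column is the $g$-vector of $\tilde{T}_j(t)$ for $j\in I_t$ and is zero otherwise. By Theorem \ref{known}(3), $G^{t+2}+G^t=G^{t+1}\Gamma$. Since $\Gamma$ is diagonalizable with eigenvalues in $[-2,2]$, every solution of this recursion is $O(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Zam}]
All $\nu_i$ are positive, so Proposition \ref{scalar} gives $\deg\tilde{T}_j(t)=O(t+f_t)$ as $t\to+\infty$. We rewrite \eqref{frec} as
\begin{equation}\label{second}
 f_{t+2}-2f_{t+1}+f_t=\bigl[\,2t+1-(2-\delta)f_{t+1}\bigr]_+.
\end{equation}

(1) Let $\delta<2$. By \eqref{second}, the differences $f_{t+1}-f_t$ are nondecreasing. If they were unbounded, then $f_t/t\to\infty$. The right-hand side of \eqref{second} would then vanish for large $t$, and the differences would be eventually constant, a contradiction. Hence $f_t=O(t)$, and $\varphi$ has linear growth. Corollary \ref{CH} for $f=x_j$ gives a linear relation whose coefficients are $\varphi$-invariant Laurent polynomials. Since $\varphi(T_j(t))=T_j(t+2)$, applying $\varphi^n$ for $n\in\bZ$ gives the recurrence at all times.

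(2) Let $\delta=2$. Then \eqref{second} gives $f_t=t(t-1)(2t-1)/6$, so $\deg T_j(t)=O(t^3)$ as $t\to+\infty$. The bound for $t\to-\infty$ follows from the symmetry $t\mapsto1-t$, which exchanges $I_0$ and $I_1$.
\end{proof}

\subsection{Example for $T$-systems}

Let $A$ and $A'$ be the adjacency matrices of two connected bipartite graphs, possibly with multiple edges. Then $\Gamma=A\otimes1$ and $\Delta=1\otimes A'$ form a connected recurrent pair. If the first graph is an affine Dynkin diagram and the second is a Dynkin diagram with Coxeter number $h$, then $\gamma=2$ and $\delta=2\cos(\pi/h)$. Thus Theorem \ref{Zam}(1) applies to all these tensor products, for instance to $\hat{E}_8\otimes E_8$. When the second graph is $A_2$, we have $\delta=1$ and
\[
 (f_t)_{t\ge0}=(0,0,1,4,8,12,16,\ldots).
\]
When the second graph is also affine, we have
\[
 (f_t)_{t\ge0}=(0,0,1,5,14,30,55,\ldots).
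\]
In the latter case the $g$-vectors still grow at most linearly, but $\varphi$ does not have linear growth. So condition (1) of Theorem \ref{main} cannot be replaced with a bound on $g$-vectors alone.

\end{document}
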